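\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\kk}{{\mathbb K}}
\newcommand{\U}{{\mathbf U}}
\newcommand{\Ui}{{\mathbf U}^\imath}
\newcommand{\K}{{\widetilde K}}
\newcommand{\Y}{\check{E}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\sF}{{\mathsf F}}
\newcommand{\vs}{\varsigma}
\newcommand{\Ib}{\I_{\bullet}}
\newcommand{\Iw}{\I_{\circ}}
\newcommand{\Ifix}{\I_{\circ}^{\tau}}
\newcommand{\Isplit}{\I_{\circ}^{\mathrm{split}}}
\newcommand{\wb}{{w_\bullet}}
\newcommand{\act}{\triangleright}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\texti}{\texorpdfstring{$\imath$}{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
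\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Serre-Lusztig relations for arbitrary words]{Serre-Lusztig relations for arbitrary words in {\texti}quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish Serre-Lusztig relations of every degree between a generator $B_i$ of an {\texti}quantum group of Kac-Moody type and an arbitrary word in the other generators $B_j$. No condition is imposed on the Satake diagram or on the nodes; in particular, the word may contain black nodes and any number of copies of $B_{\tau i}$. We show that the range of degrees is optimal, and we determine the annihilator of every such word under left and right multiplication by $B_i$. The main tool is conjugation by the generating function of the continuous $q$-Hermite polynomials.
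\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Satake diagram $(\I=\Iw\cup\Ib,\tau)$ determines a quantum symmetric pair $(\U,\Ui)$ \cite{Let99,Ko14}. The {\texti}quantum group $\Ui$ has generators $B_j$, $j\in\I$, which deform the Chevalley generators $F_j$ of $\U$. In $\U$, the $q$-Serre relations extend to Lusztig's higher order relations \cite[Ch.~7]{Lus93}. If $u=F_{j_1}\cdots F_{j_k}$ with all $j_a\ne i$, and $N=-\sum_a a_{ij_a}$, they read
\begin{equation}\label{eq:Lusztig}
\sum_{r+s=M}(-1)^sq_i^{s(M-1-N)}F_i^{(r)}uF_i^{(s)}=0\qquad(M>N).
\end{equation}
Their counterparts in $\Ui$ are called Serre-Lusztig relations.

The counterparts with $k=1$ and $M=N+1$ are among the defining relations of $\Ui$. They are known for all pairs of nodes \cite{Let03,Ko14,BK15,CLW21a,DC19,CKY21,KY21}. The higher order relations are known only under restrictions. Chen, Lu and Wang \cite{CLW21b} found them for powers $B_j^n$ when $i,j\in\Iw$ and $\tau i=i=\wb i$, and with Letzter \cite{CLLW22} they removed the condition $\wb i=i$. For $\tau i\ne i$, the paper \cite{CLW23} treats $j\ne\tau i$, where the relations keep their classical form. It also treats $j=\tau i$ in the (locally) quasi-split setting when $n=1$ or $a_{i,\tau i}=0$. Further relations with $j\ne i,\tau i$ appear in \cite{WZ25}. Using the adjoint action, Carlini \cite[Theorem~4.5]{Car23} obtained the relation of minimal degree, in one parity, for every word in white generators when $\tau i=i=\wb i$. The star product of \cite{KY21} gives a general procedure for lifting a relation of $\U^-$ to $\Ui$, and in the quasi-split case \cite{CRZ26} expresses such a lift, one monomial at a time, as a sum over matchings.

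Two kinds of letters are thus left over: $j=\tau i\neq i$, and $j\in\Ib$ adjacent to a white node $i=\tau i$. We call them \emph{exceptional}. To our knowledge, closed higher order relations have not been available for them beyond the cases just listed. The second kind is also the case singled out in \cite[\S4.1]{CLLW22} in which even the defining relation had no expression by {\texti}-divided powers.

In this paper we remove all of these restrictions. For every node $i$ of every Satake diagram, every word $u=B_{j_1}\cdots B_{j_k}$ with $j_a\neq i$, and every $M>N$, we give an explicit counterpart of \eqref{eq:Lusztig} (Theorem~\ref{thm:main}). For $u=B_{\tau i}^n$ we give a shorter formula with product coefficients (Theorem~\ref{thm:tau}). We also show that, once each exceptional generator is corrected by two explicit terms, Carlini's formula holds without change for all nodes and both parities (Theorem~\ref{thm:minimal}). Finally, the bound $M>N$ cannot be improved (Corollary~\ref{cor:sharp}), and we determine \emph{all} relations of the form $\sum c_{rs}B_i^ruB_i^s=0$ (Theorem~\ref{thm:ann}).

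We follow \cite{Car23} in recasting the relations as a property that is preserved by multiplication. In place of the adjoint action we use conjugation by the generating function of the continuous $q$-Hermite polynomials. These polynomials were brought into the subject in \cite{CKY21,KY21}. The factorized polynomials of \S\ref{ss:factor}, and a multiplicativity statement like that of Lemma~\ref{lem:conj}, go back to work of Baseilhac and Vu \cite{BV14} and Terwilliger \cite{Ter18} on the $q$-Onsager algebra. The new steps are to split each exceptional generator into three parts in a localization of $\Ui$, and then to remove the denominators by means of $q$-difference operators. The only Serre type relation of $\Ui$ that we take from the literature is \eqref{eq:BK}.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:reform} we bring the {\texti}Serre relations for all pairs of nodes into a single form. The Serre-Lusztig relations are proved in Section~\ref{sec:SL}, and their sharpness in Section~\ref{sec:sharp}.

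\section{The preliminaries}\label{sec:prelim}

\paragraph{\bf Quantum groups.}
Let $\kk=\mathbb C(q)$. Let $\U$ be the quantum group over $\kk$ of an $X$-regular and $Y$-regular root datum of type $(\I,\cdot)$, with generators $E_j,F_j,K_h$ and the conventions of \cite{Lus93}. It is a domain. We put $a_{jk}=2\frac{j\cdot k}{j\cdot j}$, $q_j=q^{j\cdot j/2}$ and $\K_j=K_{h_j}^{j\cdot j/2}$, and we identify $j$ with the simple root $\alpha_j$. The adjoint action is given by
\[
\ad(E_j)g=E_jg-\K_jg\K_j^{-1}E_j,\qquad \ad(F_j)g=[F_j,g]\K_j .
\]
The skew derivations $r_j$ and ${}_jr$ of $\U^+$ send $E_k$ to $\delta_{jk}$. For $g,g'$ of weights $\mu,\mu'$ they satisfy
\begin{gather}
r_j(gg')=gr_j(g')+q^{j\cdot\mu'}r_j(g)g',\qquad {}_jr(gg')={}_jr(g)g'+q^{j\cdot\mu}g\,{}_jr(g'),\notag\\
[g,F_j]=\frac{r_j(g)\K_j-\K_j^{-1}\,{}_jr(g)}{q_j-q_j^{-1}}.\label{eq:comm}
\end{gather}
An element of nonzero weight that is killed by all $r_j$ is zero. See \cite[1.2.13, 1.2.15, 3.1.6]{Lus93}.

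\medskip
\paragraph{\bf The {\texti}quantum groups.}
Let $(\I=\Iw\cup\Ib,\tau)$ be admissible \cite[Definition~2.3]{Ko14}. Thus $\Ib$ is of finite type, with longest element $\wb$ and half sum of positive coroots $\rho_\bullet^\vee$; the diagram involution $\tau$ acts on $\Ib$ as $-\wb$; and $\langle\rho_\bullet^\vee,\alpha_j\rangle\in\Z$ for $j=\tau j\in\Iw$. We assume that $\tau$ extends to the root datum, and we set
\[
\Ifix=\{j\in\Iw:\tau j=j\},\qquad \Isplit=\{j\in\Ifix:\wb j=j\}.
\]
Let $\U_\bullet$ be the quantum group of $\Ib$. Fix $\vs_j\in\kk^\times$ for $j\in\Iw$, with $\vs_j=\vs_{\tau j}$ whenever $j\cdot\wb\tau j=0$, and put $\vs_j=1$ for $j\in\Ib$. With $T_\wb=T''_{\wb,+1}$, define
\[
\Y_j=\vs_jT_\wb(E_{\tau j})\K_j^{-1},\qquad
B_j=\begin{cases}F_j+\Y_j&\text{if }j\in\Iw,\\ F_j&\text{if }j\in\Ib.\end{cases}
\]
The algebra $\Ui$ is generated by the $B_j$ for $j\in\I$, the $E_\ell$ for $\ell\in\Ib$, and the $K_h$ with $\tau h=-\wb h$. It contains the elements
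\[
Z_j=\vs_j\,r_{\tau j}\big(T_\wb(E_{\tau j})\big)\K_{\tau j}\K_j^{-1}\in\U_\bullet^+\K_{\tau j}\K_j^{-1}\qquad(j\in\Iw).
\]
We recall two facts from \cite[Lemmas~3.4 and 3.5]{Ko14}. First, $\Y_\ell=-F_\ell$ for $\ell\in\Ib$. Second, for $j\in\Iw$ the space $V_j=\ad(\U_\bullet^+)E_j$ is a simple $\ad(\U_\bullet)$-module with highest weight vector $T_\wb(E_j)$. The following consequences are standard.

\begin{lemma}\label{lem:basic}
The elements $\Y_j$, $j\in\I$, satisfy the $q$-Serre relations. For $j,k\in\Iw$:
\begin{enumerate}
\item ${}_jr$ kills every weight vector of $V_j$ of weight other than $\alpha_j$, and $Z_j\ne0$;
\item $\U_\bullet^+$ commutes with $F_j$, $\Y_j$ and $Z_j$;
\item $Z_jZ_{\tau j}=Z_{\tau j}Z_j$ and $Z_jB_k=q^{(j-\tau j)\cdot k}B_kZ_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $j\cdot\wb\tau k$ is symmetric in $j,k\in\I$. Hence a monomial in the $\Y_j$ is the corresponding monomial in the $T_\wb(E_{\tau j})$ times a factor that does not depend on the order of the letters. This gives the $q$-Serre relations.

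Let $\ell\in\Ib$. We have ${}_jr(\ad(E_\ell)g)=q^{j\cdot\ell}\ad(E_\ell)({}_jr(g))$ and $\ad(E_\ell)1=0$, which gives the first claim of (1). The kernel of $r_\ell$ is stable under $\ad(\U_\bullet^+)$, so it contains $V_j$. Therefore $r_j(T_\wb(E_j))\ne0$ for every white $j$.

Since $g=T_\wb(E_{\tau j})$ is a highest weight vector, $E_\ell g=q^{-\ell\cdot j}gE_\ell$. This identity says that $E_\ell$ commutes with $\Y_j$, and its image under $r_{\tau j}$ says that $E_\ell$ commutes with $Z_j$. Finally, $\wb k-k\in\Z\Ib$ is fixed by $-\wb$, hence by $\tau$, so it is orthogonal to $j-\tau j$. Now (3) follows from (2).
\end{proof}

\paragraph{\bf Notation.}
From now on we fix $i\in\I$ and write
\[
v=q_i,\quad p=v^2,\quad B=B_i,\quad F=F_i,\quad \Y=\Y_i,\quad m_j=-a_{ij}\quad(j\ne i).
\]
Quantum integers $[n]$, factorials, binomial coefficients and divided powers are taken with respect to $v$. We put $(a;p)_n=\prod_{l=0}^{n-1}(1-ap^l)$, so that $(p;p)_n=(1-p)^nv^{\binom n2}[n]!$, and $\langle N\rangle=\{-N,-N+2,\dots,N\}$. Set
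\[
\zeta=-\frac{vZ_i}{(v-v^{-1})^2}\quad\text{if }i\in\Ifix,\qquad\qquad\zeta=0\quad\text{otherwise}.
\]
Then $\zeta\in\U_\bullet^+$ commutes with $F$ and $\Y$. It is a scalar if $i\in\Isplit$.

Suppose that $i\in\Iw$ and $\tau i\ne i$, and let $m=m_{\tau i}$. By \cite[Theorem~3.6]{BK15} (see also \cite[Theorem~1.2]{KY21}),
\begin{multline}\label{eq:BK}
\sum_{r=0}^{m+1}(-1)^r\qbinom{m+1}{r}B^{m+1-r}B_{\tau i}B^r\\
=-\frac{v^{-m-1}(p;p)_{m+1}B^mZ_i+v\,(p^{-1};p^{-1})_{m+1}B^mZ_{\tau i}}{(v-v^{-1})^2}.
\end{multline}

The series $e(t)=\sum_nt^n/(p;p)_n$ satisfies $e(pt)=(1-t)e(t)$. We have $e(tg)e(tg')=e(t(g+g'))$ if $g'g=pgg'$. For commuting $x,y$, the $q$-binomial theorem states that
\begin{equation}\label{eq:qbin}
\frac{e(xt)}{e(yt)}=\sum_{n\ge0}\frac{(x-y)(x-py)\cdots(x-p^{n-1}y)}{(p;p)_n}\,t^n .
\end{equation}

\section{Reformulation of the {\texti}Serre relations}\label{sec:reform}

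\subsection{A factorization of the {\texti}Serre polynomial}\label{ss:factor}

Write $x=\xi+\eta$ and $z=\xi\eta$, and define
\[
P_N(x,y,z)=\prod_{\nu\in\langle N\rangle}(y-v^\nu\xi-v^{-\nu}\eta)\in\kk[x,y,z].
\]
Thus $P_{-1}=1$, $P_0=y-x$, and for $N\ge1$,
\begin{equation}\label{eq:Prec}
P_N=\big(x^2-(v^N+v^{-N})xy+y^2+(v^N-v^{-N})^2z\big)P_{N-2}.
\end{equation}
In particular, $P_N$ is symmetric in $x$ and $y$ up to sign. Moreover, $P_N(x,y,0)=\sum_r(-1)^r\qbinom{N+1}{r}x^ry^{N+1-r}$ is the $q$-Serre polynomial.

Let $\kappa=-(v-v^{-1})^2z$. For $\epsilon\in\Z/2$, define $\beta_\epsilon^{(r)}(x)\in\kk[x,z]$ by $\beta^{(0)}_\epsilon=1$ and
\[
x\beta_\epsilon^{(r)}=[r+1]\beta_\epsilon^{(r+1)}+\delta_{\overline r,\epsilon}\,\kappa[r]\beta_\epsilon^{(r-1)}.
\]
Substituting $x=B$ and $z=\zeta$ gives elements $B_{i,\epsilon}^{(r)}\in\Ui$. For $i\in\Isplit$ these are the {\texti}-divided powers of \cite{BW18,CLW21a}, and for $i\in\Ifix$ they are the version used in \cite{CLLW22}. For all other $i$ they are ordinary divided powers. The induction in the next proof is akin to that of \cite[\S3]{CLW21b}.

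\begin{lemma}\label{lem:factor}
For $N\ge-1$ and $\epsilon\in\Z/2$,
\[
\sum_{r+s=N+1}(-1)^r\beta_\epsilon^{(r)}(x)\,\beta^{(s)}_{\epsilon+\overline N}(y)=\frac{P_N(x,y,z)}{[N+1]!}.
\]
\end{lemma}

\begin{proof}
Call the left side $Q_N$. The cases $N=-1,0$ are clear. Let $N\ge 1$, and let $r'\in\{r,r+1\}$ and $s'\in\{s,s+1\}$ have parities $\epsilon$ and $\epsilon+\overline N$. Then $x^2\beta_\epsilon^{(r)}=[r+1][r+2]\beta_\epsilon^{(r+2)}+\kappa[r']^2\beta_\epsilon^{(r)}$.

Multiply $Q_{N-2}$ by the quadratic factor in \eqref{eq:Prec}. If $r+s=N-1$, exactly one of $r'=r$ and $s'=s$ holds. So $r'+s'=N$, and multiplication by $xy$ never lowers both indices. The coefficient of $(-1)^r\beta_\epsilon^{(r)}(x)\beta_{\epsilon+\overline N}^{(s)}(y)$ in the product is therefore
\begin{align*}
[r][r-1]+(v^N+v^{-N})[r][s]+[s][s-1]&=[N][N+1]&&\text{if }r+s=N+1,\\
\kappa\big([r']^2+(v^N+v^{-N})[r'][s']+[s']^2-[N]^2\big)&=0&&\text{if }r+s=N-1,
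\end{align*}
and zero otherwise. Both evaluations use $[N-n]=v^{\pm n}[N]-v^{\pm N}[n]$. The product is thus $[N][N+1]Q_N$, and the lemma follows by induction.
\end{proof}

\subsection{The conjugation operator}

Let $R$ be any algebra containing the commuting elements $B$ and $\zeta$. We let $\kk[x,y,z,z']$ act on $R$ by
\[
x\act u=Bu,\qquad y\act u=uB,\qquad z\act u=\zeta u,\qquad z'\act u=u\zeta .
\]
For $N\ge0$ and $d\in\Z$, define
\[
R_{N,d}=\{u\in R:\ u\zeta=p^d\zeta u,\ \ P_N(x,v^{-d}y,z)\act u=0\}.
\]
By \eqref{eq:Prec}, $R_{N,d}\subset R_{N+2,d}$. Put $\cE(t;x,z)=e(t\xi)e(t\eta)$ and $\cE(t)=\cE(t;B,\zeta)$. The series $\cE(t)$ is characterized by
\begin{equation}\label{eq:Ediff}
\cE(0)=1,\qquad\cE(pt)=(1-tB+t^2\zeta)\cE(t).
\end{equation}

\begin{lemma}\label{lem:conj}
Suppose that $u\zeta=p^d\zeta u$, and let $G_u(t)=\cE(v^Nt)\,u\,\cE(v^{-d}t)^{-1}$. The following are equivalent:
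\begin{enumerate}
\item $u\in R_{N,d}$;
\item $G_u(t)$ is a polynomial of degree at most $N$;
\item the coefficient of $t^{N+1}$ in $G_u(t)$ is zero.
\end{enumerate}
Consequently, $R_{N,d}R_{N',d'}\subset R_{N+N',d+d'}$.
\end{lemma}

\begin{proof}
Write $\cE(v^Nt;x,z)/\cE(t;y,z)=\sum_M\varphi_M(x,y,z)t^M$. The coefficient of $t^M$ in $G_u(t)$ is $\varphi_M(x,v^{-d}y,z)\act u$. At $y=v^\nu\xi+v^{-\nu}\eta$ with $\nu\in\langle N\rangle$, the quotient becomes
\[
\frac{e(v^Nt\xi)}{e(v^\nu t\xi)}\cdot\frac{e(v^Nt\eta)}{e(v^{-\nu}t\eta)} .
\]
This is a polynomial in $t$ of degree $\frac{N-\nu}2+\frac{N+\nu}2=N$. Hence $P_N$ divides $\varphi_M$ for $M>N$. The polynomials $\varphi_{N+1}$ and $P_N$ are homogeneous of the same degree when $z$ has degree $2$, so they are proportional. By \eqref{eq:qbin}, $\varphi_{N+1}(0,y,0)\ne0$. This proves the equivalence. For $u\in R_{N,d}$ and $u'\in R_{N',d'}$ we have $G_{uu'}(t)=G_u(v^{N'}t)\,G_{u'}(v^{-d}t)$, which gives the last claim.
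\end{proof}

Let $i\in\Iw$. Put $\omega=\zeta\K_i^{-2}$ if $i\in\Isplit$, and $\omega=0$ otherwise. By \eqref{eq:comm} and Lemma~\ref{lem:basic}(1),
\begin{equation}\label{eq:Weyl}
\Y F-pF\Y=(1-p)(\zeta-\omega),\qquad\omega F=p^2F\omega,\qquad\Y\omega=p^2\omega\Y .
\end{equation}
For $\omega=0$, the next lemma is the $q$-Wick formula; cf.\ \cite{BKS97}.

\begin{lemma}\label{lem:wick}
Let $i\in\Iw$, and define $\cE'(t)$ by $\cE'(0)=1$ and $\cE'(pt)=(1-t\Y+t^2\omega)\cE'(t)$. Then $\cE(t)=e(tF)\cE'(t)$. In particular, $\cE(t)=e(tF)e(t\Y)$ if $i\notin\Isplit$.
\end{lemma}

\begin{proof}
By induction, \eqref{eq:Weyl} gives $\Y F^n=p^nF^n\Y+(1-p^n)F^{n-1}(\zeta-p^{n-1}\omega)$. Thus $\Y e(tF)=e(ptF)(\Y-t\omega)+t\zeta e(tF)$, and so
\[
(1-tB+t^2\zeta)\,e(tF)=e(ptF)\,(1-t\Y+t^2\omega).
\]
It follows that $e(tF)\cE'(t)$ satisfies \eqref{eq:Ediff}.
\end{proof}

\subsection{A single form for all {\texti}Serre relations}

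\begin{definition}\label{def:exc}
A node $j\ne i$ is \emph{exceptional} in the following two cases. In each case we define $\pi$, $d_j$ and $D_j^\pm$, writing $m=m_j$.
\begin{enumerate}
\item[(a)] $i\in\Iw$ and $j=\tau i$. Here $\pi=B$, $d_j=m+2$, and
\[
D_j^+=-\frac{v^{-m-1}Z_i}{(v-v^{-1})^2},\qquad D_j^-=-\frac{vZ_{\tau i}}{(v-v^{-1})^2}.
\]
\item[(b)] $i\in\Ifix$, $j\in\Ib$ and $m>0$. Here $\pi=\zeta$, $d_j=m$, and
\[
D_j^+=\frac{r_j(\zeta)\K_j}{(q_j-q_j^{-1})(1-p^m)},\qquad D_j^-=-\frac{\K_j^{-1}\,{}_jr(\zeta)}{(q_j-q_j^{-1})(1-p^{-m})}.
\]
\end{enumerate}
Put $C_j=\pi B_j-D_j^+-D_j^-$ if $j$ is exceptional, and $C_j=B_j$ otherwise.
\end{definition}

At most one of the two cases occurs for a given $i$. If neither does, we put $\pi=1$. This happens for $i\in\Isplit$, since then $i\cdot j=\wb i\cdot\wb j=-i\cdot j$ for $j\in\Ib$.

\begin{proposition}\label{prop:letter}
Take $R=\U$. For every $j\ne i$ we have $C_j\in R_{m_j,0}$. If $j$ is exceptional, then $D_j^\pm$ is a nonzero element of $R_{0,\pm d_j}$.
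\end{proposition}

\begin{proof}
Write $m=m_j$ and $D^\pm=D_j^\pm$. We begin with the second claim. In case (a) it follows from Lemma~\ref{lem:basic}. In case (b), Lemma~\ref{lem:basic}(2) and \eqref{eq:Weyl} show that
\begin{equation}\label{eq:Dcomm}
gF=v^{\pm m}Fg,\quad g\Y=v^{\pm m}\Y g,\quad g\zeta=p^{\pm m}\zeta g\qquad(g\in\U_\bullet^+\K_j^{\pm1}).
\end{equation}
So $D^\pm\in R_{0,\pm m}$. If $r_j(\zeta)$ or ${}_jr(\zeta)$ were zero, applying that derivation to $\zeta E_j=E_j\zeta$ would give $(1-p^m)\zeta=0$. Hence $D^\pm\ne0$.

Three cases of the first claim are immediate.
\begin{itemize}
\item If $i\in\Ib$, then $B=F=-\Y$ and $\zeta=0$, and we use the $q$-Serre relations for $F,F_j$ and for $\Y,\Y_j$.
\item If $i\in\Iw$, $j\in\Ib$ and $m=0$, then $F_j=-\Y_j$ commutes with $F$ and $\Y$, hence with $B$ and $\zeta$.
\item In case (a), let $S=\prod_{\nu\in\langle m\rangle}(x-v^\nu y)=\pm P_m(x,y,0)$. Then $S\act D^\pm=(p^{\pm1};p^{\pm1})_{m+1}B^{m+1}D^\pm$, so \eqref{eq:BK} gives $S\act C_j=0$.
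\end{itemize}
In the remaining cases $i\in\Iw$ and $j\ne\tau i$. Define operators on $\U$ by
\[
\sF_\nu u=uF-v^\nu Fu,\qquad\sE_\nu u=u\Y-v^\nu\Y u .
\]
The $\sF_\nu$ commute with each other, as do the $\sE_\nu$. Let $S_F=\prod_{\nu\in\langle m\rangle}\sF_\nu$ and $S_E=\prod_{\nu\in\langle m\rangle}\sE_\nu$. The $q$-Serre relations read $S_FF_j=0=S_E\Y_j$. If $j$ is white, then \eqref{eq:comm} also gives
\begin{equation}\label{eq:hw}
\sE_mF_j=0,\qquad\sF_{-m}\Y_j=0 .
\end{equation}

\emph{Suppose that $i\in\Isplit$.} Then $j$ is white. We have $F_j\Y=v^m\Y F_j$ and $F_j\omega=p^m\omega F_j$, so $F_j\cE'(t)=\cE'(v^mt)F_j$. By Lemma~\ref{lem:wick},
\[
\cE(v^mt)F_j\cE(t)^{-1}=e(v^mtF)\,F_j\,e(tF)^{-1}.
\]
By \eqref{eq:qbin}, the coefficient of $t^{m+1}$ is a multiple of $S_FF_j=0$. Thus $F_j\in R_{m,0}$. The relations \eqref{eq:Weyl} hold in the opposite algebra with $F$ and $\Y$ interchanged, and we have $F\Y_j=v^m\Y_jF$ and $\omega\Y_j=p^m\Y_j\omega$. The same argument in that algebra gives $P_m(y,x,z)\act\Y_j=0$. Hence $\Y_j\in R_{m,0}$ as well.

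\emph{Suppose that $i\notin\Isplit$.} Let $\Omega=\sF_{2-m}\sE_m$. We claim that $u\in R_{m,0}$ whenever
\begin{equation}\label{eq:crit}
u\zeta=\zeta u,\qquad S_Fu=S_Eu=0,\qquad\Omega u=0 .
\end{equation}
Direct expansion gives $(\sF_{\nu+2}\sE_{-\nu}-p\,\sE_{-\nu-2}\sF_\nu)g=[g,\Y F-pF\Y]$. Our operators preserve the centralizer of $\zeta$, and on it we therefore have
\begin{equation}\label{eq:exch}
\sF_{\nu+2}\sE_{-\nu}=p\,\sE_{-\nu-2}\sF_\nu .
\end{equation}
By Lemma~\ref{lem:wick} and \eqref{eq:qbin}, the coefficient of $t^{m+1}$ in $\cE(v^mt)u\cE(t)^{-1}$ is a linear combination of $S_Fu$, $S_Eu$, and the elements
\[
(\sF_m\sF_{m-2}\cdots\sF_{2b-m})(\sE_{m-2b+2}\cdots\sE_{m-2}\sE_m)u\qquad(1\le b\le m).
\]
Using \eqref{eq:exch} $b-1$ times, we move $\sF_{2b-m}$ to the right until the expression ends in $\Omega u$. The claim now follows from Lemma~\ref{lem:conj}. It remains to verify \eqref{eq:crit} for $u=C_j$.

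If $j$ is white, both $F_j$ and $\Y_j$ satisfy \eqref{eq:crit}. This follows from Lemma~\ref{lem:basic}(2), from \eqref{eq:hw}, and from the instance $\Omega=p\,\sE_{m-2}\sF_{-m}$ of \eqref{eq:exch}.

If $j$ is black, then $F_j=-\Y_j$ is killed by $S_F$ and $S_E$. Moreover, $\sE_mF_j=g\K_j^{-1}\K_i^{-1}$ with $g=\vs_i\ad(F_j)T_\wb(E_{\tau i})\in V_{\tau i}$. Hence
\[
\Omega F_j=v^{2-m}[g,F]\K_j^{-1}\K_i^{-1}.
\]
For $\tau i\ne i$ this vanishes and $\zeta=0$, so \eqref{eq:crit} holds.

We are left with case (b), where $C_j=\zeta F_j-D^+-D^-$. By \eqref{eq:comm},
\[
[\zeta,F_j]=(1-p^m)D^++(1-p^{-m})D^- .
\]
Together with \eqref{eq:Dcomm}, this shows that $C_j$ commutes with $\zeta$. Equation \eqref{eq:Dcomm} also shows that $S_F$ and $S_E$ kill $D^\pm$, hence $C_j$, and that
\[
\Omega D^+=0,\qquad\Omega D^-=(p^{-m}-1)(1-p)\zeta D^- .
\]
The height of $\wb\alpha_i-\alpha_i$ is $-2\langle\rho_\bullet^\vee,\alpha_i\rangle$, which is even. So the weight $\wb\alpha_i-\alpha_j$ of $g$ differs from $\alpha_i$, and ${}_ir(g)=0$. By \eqref{eq:comm}, $\Omega F_j\in\U_\bullet^+\K_j^{-1}$, and hence $\Omega C_j\in\U_\bullet^+\K_j^{-1}$. Now \eqref{eq:Dcomm} gives $(\Omega C_j)\zeta=p^{-m}\zeta\,\Omega C_j$. But $\Omega C_j$ commutes with $\zeta$, because $C_j$ does. Since $m>0$ and $\U$ is a domain, $\Omega C_j=0$.
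\end{proof}

In case (b), Kolb and Yakimov \cite{KY21} express the defining relation through recursively defined deformed Chebyshev polynomials. Proposition~\ref{prop:letter} gives a product formula.

\begin{corollary}
In case \textup{(b)}, with $m=m_j$,
\[
P_m(x,y,z)\act F_j=(v^m-v^{-m})^2\sum_{\pm}P_{m-2}(B,v^{\pm m}B,\zeta)\,D_j^\pm .
\]
\end{corollary}

\begin{proof}
At $y=v^{\pm m}x$, the quadratic factor of $P_m$ in \eqref{eq:Prec} equals $(v^m-v^{-m})^2z$. Substitute this into $P_m\act C_j=0$ and cancel $\zeta$.
\end{proof}

\section{Serre-Lusztig relations for arbitrary words}\label{sec:SL}

In this section and the next, $j_1,\dots,j_k\in\I\setminus\{i\}$ are arbitrary and $N=\sum_am_{j_a}$.

\subsection{Relations of minimal degree}

\begin{theorem}\label{thm:minimal}
For every $i\in\I$ and $\epsilon\in\Z/2$, the following holds in $\Ui$:
\[
\sum_{r+s=N+1}(-1)^rB_{i,\epsilon}^{(r)}\,C_{j_1}\cdots C_{j_k}\,B_{i,\epsilon+\overline N}^{(s)}=0 .
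\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:letter} and Lemma~\ref{lem:conj}, $C_{j_1}\cdots C_{j_k}\in R_{N,0}$. Now apply Lemma~\ref{lem:factor}.
\end{proof}

For $i\in\Isplit$ we have $C_j=B_j$ for all $j$, and the choice $\epsilon=\overline N$ recovers \cite[Theorem~4.5]{Car23}. For $i\in\Ifix$ and $j_1=\dots=j_k\in\Iw$ we recover the relation for $B_j^k$ in \cite[Theorem~4.1]{CLLW22}.

\subsection{Relations of every degree}

Each exceptional letter contributes a factor $\pi$ to the leading term in Theorem~\ref{thm:minimal}. We now give relations whose leading term is exactly \eqref{eq:Lusztig}.

Define the rescaled $q$-Hermite polynomials $H_r^\pm\in\Ui$ by $H_0^\pm=1$, $H_1^\pm=B$ and $H_{r+1}^\pm=BH_r^\pm-(1-p^{\pm r})\zeta H_{r-1}^\pm$. Thus $H_r^\pm=B^r$ unless $i\in\Ifix$. For $n,M\in\Z$, put
\[
f_{n,M}(u)=\sum_{r+s=M}(-1)^sv^{s(M-1-n)}\frac{H_r^+\,u\,H_s^-}{[r]!\,[s]!},
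\]
which is zero for $M<0$. By \eqref{eq:Ediff}, we have $\cE(t)=\sum_rH_r^+t^r/(p;p)_r$ and $\cE(t)^{-1}=\sum_s(-1)^sp^{\binom s2}H_s^-t^s/(p;p)_s$. Therefore
\begin{equation}\label{eq:fgen}
\cE(t)\,u\,\cE(v^{-n}t)^{-1}=\sum_M(1-p)^{-M}v^{-\binom M2}f_{n,M}(u)\,t^M .
\end{equation}

To each $j\ne i$ we attach a finite set $\Lambda_j\subset\Ui\times\Z\times\Z$. It consists of $(B_j,0,0)$ and, if $j$ is exceptional, the following further triples, where $m=m_j$:
\begin{align*}
&\text{in case (a):}&&(-D_j^+,\,1,\,0)\quad\text{and}\quad(p^{-m-1}D_j^-,\,1,\,1);\\
&\text{in case (b):}&&\Big((-1)^lv^{l(2l-3m-3)}\qbinom ml\zeta^{l-1}D_j^-,\ 2l,\ l\Big)\quad\text{for }1\le l\le m .
\end{align*}

\begin{theorem}[Serre-Lusztig relations]\label{thm:main}
For every $i\in\I$ and every $M>N$, the following holds in $\Ui$:
\begin{equation}\label{eq:main}
\sum(1-p)^c\,v^{\gamma}\,f_{N-2l,\,M-c}(g_1\cdots g_k)=0 .
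\end{equation}
The sum is over all choices of $(g_a,c_a,l_a)\in\Lambda_{j_a}$ for $1\le a\le k$, with $c=\sum_ac_a$, $l=\sum_al_a$ and
\[
\gamma=cM-\binom{c+1}2+\sum_{a<b}(m_{j_a}-2l_a)(m_{j_b}-c_b).
\]
\end{theorem}

The only summand with $c=0$ is $f_{N,M}(B_{j_1}\cdots B_{j_k})$. If no letter is exceptional, it is the whole sum. The proof takes place in a localization.

\begin{lemma}\label{lem:ore}
The powers of $\pi$ form an Ore set in $\Ui$. The domain $\Ui[\pi^{-1}]$ is spanned by elements that commute with $\pi$ up to a power of $q$.
\end{lemma}

\begin{proof}
Each generator $g$ of $\Ui$ is killed by a product of operators $u\mapsto u\pi-q^a\pi u$ with distinct exponents $a$. This follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:letter}. For exceptional $j$, one first obtains it for $\pi B_j=C_j+D_j^++D_j^-$ and then cancels $\pi$. Hence for each $n$ there is an $n'$ with $\pi^{n'}g\in\Ui\pi^n$ and $g\pi^{n'}\in\pi^n\Ui$. The elements $g$ with this property form a subalgebra, which proves the Ore condition. In the localization, each generator is a sum of eigenvectors for conjugation by $\pi$, so every element is.
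\end{proof}

From now on $R=\Ui[\pi^{-1}]$. For exceptional $j$ we have
\begin{equation}\label{eq:three}
\begin{gathered}
B_j=B_j^0+B_j^++B_j^-,\\
B_j^0=\pi^{-1}C_j\in R_{m_j,0},\qquad B_j^\pm=\pi^{-1}D_j^\pm\in R_{0,\pm d_j}.
\end{gathered}
\end{equation}
For the other $j$ we put $B_j^0=B_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R((t))$ act on itself by left multiplication, and let $\sigma$ be the operator $g(t)\mapsto g(v^{-1}t)$. Let $\mathcal D$ be the algebra of operators generated by $R$, $t^{-1}$, $\sigma^{\pm1}$ and $t(1-\sigma^2)$. It preserves $R[t^{-1}]$, because $1-\sigma^2$ kills constants. For an operator $\Phi$, put $\Phi^\natural=\cE(t)\,\Phi\,\cE(t)^{-1}$. We call $\Phi$ \emph{regular} if $\Phi^\natural\in\mathcal D$. The regular operators form an algebra containing $t^{-1}$.

By Lemma~\ref{lem:conj}, the operator $t^{-n}u\sigma^{n+d}$ is regular for $u\in R_{n,d}$. By \eqref{eq:Ediff},
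\begin{equation}\label{eq:sigma}
(\sigma^2)^\natural=(1-p^{-1}tB+p^{-2}t^2\zeta)\sigma^2,\qquad(\sigma^{-2})^\natural=(1-tB+t^2\zeta)^{-1}\sigma^{-2}.
\end{equation}
Hence $\Theta=t^{-1}\sigma^2-p^{-2}t\zeta$ is regular, since
\[
\Theta^\natural=(t^{-1}-p^{-1}B)\sigma^2-p^{-2}\zeta\,t(1-\sigma^2).
\]
The two summands of $\Theta$ commute up to a factor $p$, so
\begin{equation}\label{eq:Theta}
\Theta_m:=p^{-\binom m2}\Theta^m=\sum_{l=0}^m(-1)^lv^{l(2l-3m-3)}\qbinom ml\zeta^lt^{2l-m}\sigma^{2m-2l}.
\end{equation}
If $\zeta=0$, then $(1-tB)\sigma^{-2}$ and $\sigma^2+p^{-1}tB$ are also regular. Their images under $\natural$ are $\sigma^{-2}$ and $\sigma^2+p^{-1}B\,t(1-\sigma^2)$.

We claim that, for every $j\ne i$, the operator
\[
\widehat B_j=\sum_{(g,c,l)\in\Lambda_j}g\,t^{c-m}\sigma^{m-2l}\qquad(m=m_j)
\]
is regular. The operator $t^{-m}B_j^0\sigma^m$ is regular, and it equals $\widehat B_j$ unless $j$ is exceptional. For exceptional $j$, equations \eqref{eq:three} and \eqref{eq:Theta} show that $\widehat B_j-t^{-m}B_j^0\sigma^m$ equals
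\begin{align*}
&t^{-m}\cdot(1-tB)\sigma^{-2}\cdot B_j^+\sigma^{m+2}+\Theta_m\cdot(\sigma^2+p^{-1}tB)\cdot B_j^-\sigma^{-m-2}&&\text{in case (a)},\\
&t^{-m}\cdot B_j^+\sigma^m+\Theta_m\cdot B_j^-\sigma^{-m}&&\text{in case (b)}.
\end{align*}
Every factor here is regular, which proves the claim.

It follows that $(\widehat B_{j_1}\cdots\widehat B_{j_k})^\natural(1)\in R[t^{-1}]$. Since $\sigma^at^{-b}=v^{ab}t^{-b}\sigma^a$, this element is
\[
\sum v^{\sum_{a<b}(m_{j_a}-2l_a)(m_{j_b}-c_b)}\;t^{c-N}\,\cE(t)\,g_1\cdots g_k\,\cE(v^{2l-N}t)^{-1}.
\]
Its coefficient of $t^{M-N}$ vanishes for $M>N$. By \eqref{eq:fgen}, that coefficient is $(1-p)^{-M}v^{-\binom M2}$ times the left side of \eqref{eq:main}.
\end{proof}

\subsection{Powers of \texorpdfstring{$B_{\tau i}$}{B(tau i)}}

For the word $B_{\tau i}^n$, the sum \eqref{eq:main} has $3^n$ terms. The following relation has the same leading term and only $\binom{n+2}2$ terms. For $n=1$ and $M=N+1$ it is \eqref{eq:BK}.

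\begin{theorem}\label{thm:tau}
Let $i\in\Iw$ with $\tau i\ne i$. Let $m=-a_{i,\tau i}$, $n\ge0$ and $M>N=nm$. Then
\[
\sum_{\substack{a,b\ge0\\ a+b\le n}}\frac{(-1)^av^{\gamma(a,b)}}{(v-v^{-1})^{a+b}[a]!\,[b]!}\;f_{N-2b,\,M-a-b}\big(Z_i^a\,B_{\tau i}^{(n-a-b)}Z_{\tau i}^b\big)=0,
\]
where
\[
\gamma(a,b)=(a+b)(M+n-a-b)-(m+1)\Big(\tbinom{a+1}2+\tbinom{b+1}2\Big)+b(b-1-N).
\]
\end{theorem}

\begin{proof}
We keep the notation of the previous proof, with $j=\tau i$ and $\zeta=0$. Write $\widehat B_j=w_++w_0+w_-$, where
\[
w_+=-D_j^+t^{1-m}\sigma^m,\qquad w_0=B_jt^{-m}\sigma^m,\qquad w_-=p^{-m-1}D_j^-t^{1-m}\sigma^{m-2}.
\]
By Lemma~\ref{lem:basic}(3), $B_jD_j^\pm=v^{\pm(m+2)}D_j^\pm B_j$. Hence $w_0w_+=pw_+w_0$ and $w_-w_0=pw_0w_-$. With a central variable $s$, we obtain
\begin{equation}\label{eq:twoways}
e(sw_+)e(sw_0)e(sw_-)=e\big(s(\widehat B_j-w_-)\big)e(sw_-)=e(sw_+)e\big(s(\widehat B_j-w_+)\big).
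\end{equation}
Let $\Phi$ be the coefficient of $s^n$. We show that $\Phi^\natural(1)\in R[t^{-1}]$.

The operator $t^{-1}w_-=p^{-m-1}\Theta_m\cdot D_j^-\sigma^{-m-2}$ is regular. So $w_-^\natural$ and $\widehat B_j^\natural$ preserve $R[t,t^{-1}]$. The second expression in \eqref{eq:twoways} gives $\Phi^\natural(1)\in R[t,t^{-1}]$.

Let $\mathcal V$ be the space of all $g\in R((t))$ such that $Qg\in t^{\deg Q}R[t^{-1}]$ for some nonzero $Q\in\kk[tB]$. It is stable under $t^{-1}$, $\sigma^{\pm1}$ and $t(1-tB)^{-1}$, and under $R$ by Lemma~\ref{lem:ore}. It is also stable under $t(1-\sigma^2)$. Indeed, if $Qg=h$, then
\[
Q\,\sigma^2(Q)\,(g-\sigma^2g)=\sigma^2(Q)\,h-Q\,\sigma^2(h),
\]
and the terms of degree $2\deg Q$ on the right cancel. Thus $\mathcal D$ preserves $\mathcal V$. By \eqref{eq:sigma}, $w_+^\natural=-t^{1-m}(1-tB)^{-1}D_j^+\sigma^m$ preserves $\mathcal V$ too. The third expression in \eqref{eq:twoways} gives $\Phi^\natural(1)\in\mathcal V$. Comparing top coefficients shows that $\mathcal V\cap R[t,t^{-1}]=R[t^{-1}]$.

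So the coefficient of $t^{M-N}$ in $\Phi^\natural(1)$ is zero. We compute it from the first expression in \eqref{eq:twoways}. Up to a factor depending only on $n$, the monomial $w_+^aw_0^{n-a-b}w_-^b$ occurs in $\Phi$ with coefficient
\[
\frac{v^{ab+(a+b)(n-a-b)}}{[a]!\,[n-a-b]!\,[b]!}.
\]
It contributes the corresponding summand of \eqref{eq:main}, which has $c=a+b$, $l=b$ and
\[
\gamma=cM-\tbinom{c+1}2+m^2\tbinom n2-m\tbinom a2-mb(n-b)-(3m-2)\tbinom b2 .
\]
Finally,
\[
-(1-p)D_j^+=-\frac{v^{-m}Z_i}{v-v^{-1}},\qquad(1-p)p^{-m-1}D_j^-=\frac{v^{-2m}Z_{\tau i}}{v-v^{-1}}.
\]
The exponents of $v$ add up to $\gamma(a,b)+m^2\binom n2$, and the formula follows.
\end{proof}

\section{Sharpness of the relations}\label{sec:sharp}

Choose a total order on $\I$, and consider the quantum torus generated by $X_j^{\pm1}$ with $X_jX_{j'}=q^{j\cdot j'}X_{j'}X_j$ for $j<j'$. The $X_j$ satisfy the $q$-Serre relations. So $F_j\mapsto X_j$ defines a homomorphism $\chi$ on $\U^-$, a special case of Feigin's homomorphism. It shows that \emph{a nonempty sum of monomials in the $F_j$ with coefficients in $q^\Z$ is nonzero}. Below, $q^*$ stands for an unspecified integer power of $q$.

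Filter $\U$ by
\[
\deg E_j=\deg K_h=0,\qquad\deg F_i=1,\qquad\deg F_j=\max(m_j,1)\quad(j\ne i).
\]
Then $\gr\U=\U^-\otimes\U^+\U^0$, and in this algebra $\U^-$ commutes with $\U^+$. The leading term of $B_j$ is $F_j$. On $\gr\U$ we define $\act$ with $F$ in place of $B$.

\begin{lemma}\label{lem:indep}
Let $g\ne0$ be a weight vector in the algebra generated by the $F_j$ with $j\ne i$, and let $\K_ig\K_i^{-1}=v^ng$. If $0\ne\varphi\in\kk[x,y]$ and $\deg_y\varphi\le n$, then $\varphi\act g\ne0$ in $\gr\U$.
\end{lemma}

\begin{proof}
Transport $r_i$ and ${}_ir$ to $\U^-$ along $E_j\mapsto F_j$. Put $g_0=g$ and $g_{s+1}=g_sF-v^{n-2s}Fg_s$. By induction,
\[
r_i(g_s)=0,\qquad{}_ir(g_s)=-(v-v^{-1})[s][n-s+1]\,g_{s-1}.
\]
So $g_0,\dots,g_n$ are nonzero, and they have distinct weights. For $a\ge1$, the element $r_i(F^ag_s)$ is a nonzero multiple of $F^{a-1}g_s$. Applying powers of $r_i$, we see that the $F^ag_s$ with $a\ge0$ and $s\le n$ are linearly independent. They are the images of the polynomials $x^a\prod_{l<s}(y-v^{n-2l}x)$, which form a basis of the polynomials of $y$-degree at most $n$.
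\end{proof}

\begin{corollary}\label{cor:sharp}
For $0\le M\le N$, the left sides of the relations in Theorems~\ref{thm:main} and~\ref{thm:tau} are nonzero. They remain nonzero after any change in the terms of lower degree.
\end{corollary}

\begin{proof}
Up to a nonzero scalar, the leading term is the left side of \eqref{eq:Lusztig}. It is nonzero by Lemma~\ref{lem:indep}.
\end{proof}

We finish by computing the annihilator of a word. Let $\theta$ range over the sequences in $\{0,\pm1\}^k$ with $\theta_a=0$ unless $j_a$ is exceptional. Put
\[
d(\theta)=\sum_{\theta_a\neq0}\theta_ad_{j_a},\qquad N(\theta)=\sum_{\theta_a=0}m_{j_a},\qquad N_d=\max\{N(\theta):d(\theta)=d\}.
\]

\begin{theorem}\label{thm:ann}
Let $u=B_{j_1}\cdots B_{j_k}$, and let $n$ be the number of indices $a$ for which $j_a$ is exceptional.
\begin{enumerate}
\item If $i\in\Isplit$, the annihilator of $u$ in $\kk[x,y]$ is generated by $P_N(x,y,\zeta)$.
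\item If $i\notin\Ifix$, the annihilator of $u$ in $\kk[x,y]$ is generated by $P_{N+2n}(x,y,0)$.
\item If $i\in\Ifix\setminus\Isplit$, then $\varphi\in\kk[x,y,z,z']$ annihilates $u$ if and only if $P_{N_d}(x,v^{-d}y,z)$ divides $\varphi(x,y,z,p^dz)$ for every $d$ of the form $d(\theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part \textup{(1)}, and part \textup{(2)} for $n=0$.} Here $\zeta$ is a scalar and $u\in R_{N,0}$. Since $P_N$ is monic in $y$, it suffices to show that no $\varphi\ne0$ with $\deg_y\varphi\le N$ kills $u$. The top homogeneous part of such a $\varphi$ would kill $F_{j_1}\cdots F_{j_k}$, contrary to Lemma~\ref{lem:indep}.

\emph{Part \textup{(2)} for $n>0$.} We are in case (a); let $m=m_{\tau i}$. Since $B$ is invertible and $\zeta=0$, each $R_{N',0}$ is the direct sum of the eigenspaces $R_{0,\nu}=\{g:gB=v^\nu Bg\}$ for $\nu\in\langle N'\rangle$. By \eqref{eq:three}, $B_{\tau i}\in R_{m+2,0}$, and hence $u\in R_{N+2n,0}$. Write $u=\sum_\nu u_\nu$ with $u_\nu\in R_{0,\nu}$. Then $\varphi\act u=\sum_\nu\varphi(B,v^\nu B)u_\nu$. So we must show that $u_\nu\ne0$ for all $\nu\in\langle N+2n\rangle$.

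Suppose that $|\nu|\le N$ and $u_\nu=0$. Then the homogeneous polynomial $P_{N+2n}(x,y,0)/(y-v^\nu x)$ kills $u$, and hence kills $F_{j_1}\cdots F_{j_k}$. By \eqref{eq:Lusztig}, so does its nonzero remainder on division by $P_N(x,y,0)$. This contradicts Lemma~\ref{lem:indep}.

Now let $\nu=N+2l$ with $1\le l\le n$. The powers of $F$ form an Ore set of non-zero-divisors in $\gr\U$. So the filtration extends to $R$ by $\deg(B^{-a}g)=\deg g-a$, with leading terms in $(\gr\U)[F^{-1}]$. The eigencomponents of $B_j^0$ have degree at most $\deg F_j$, and $\deg B_{\tau i}^\pm=-1$. Expand every letter of $u$ into eigenvectors. A product with $a$ factors $B_{\tau i}^+$ and $b$ factors $B_{\tau i}^-$ lies in $R_{0,\nu'}$ for some $\nu'\le N+2a-2b(m+1)$. Its degree is at most $\deg u-(a+b)\delta$, where $\delta=\deg F_{\tau i}+1$.

The products contributing to $u_\nu$ therefore have $a\ge l$. Those with $a+b=l$ have $b=0$, and each of their other factors is the component of some $B_j^0$ in $R_{0,m_j}$. So the part of $u_\nu$ of degree $\deg u-l\delta$ is
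\[
\Big(\sum_Jq^*\prod_{a\notin J}F'_{j_a}\Big)\big(F^{-1}D_{\tau i}^+\big)^l .
\]
Here $J$ runs over the $l$-element sets of positions of $\tau i$, and $F_j'\in\U^-[F^{-1}]$ is the component of $F_j$ with $F_j'F=v^{m_j}FF_j'$. Order $\I$ so that $i$ is smallest. Then $X_jX_i=v^{m_j}X_iX_j$, so $\chi(F_j')=X_j$. The sum in parentheses thus has nonzero image under $\chi$, and $u_\nu\ne0$. The case $\nu=-N-2l$ is the same, with $B_{\tau i}^+$ and $B_{\tau i}^-$ interchanged and with $i$ largest.

\emph{Part \textup{(3)}.} By \eqref{eq:three}, $u=\sum_\theta u^\theta$, where $u^\theta$ is the product whose $a$th factor is $B_{j_a}^0$, $B_{j_a}^+$ or $B_{j_a}^-$ according to $\theta_a$. By Lemma~\ref{lem:conj}, $u^\theta\in R_{N(\theta),d(\theta)}$. Since $N(\theta)\equiv N-d(\theta)\pmod2$, we get
\[
u_d:=\sum_{d(\theta)=d}u^\theta\in R_{N_d,d}.
\]
The $u_d$ lie in distinct eigenspaces for conjugation by $\zeta$, and $\act$ preserves these eigenspaces. So $\varphi$ kills $u$ if and only if $\varphi(x,y,z,p^dz)$ kills $u_d$ for each $d$. It remains to show that no $0\ne\psi\in\kk[x,y,z]$ with $\deg_y\psi\le N_d$ kills $u_d$. Suppose that one does.

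The element $\zeta^nu^\theta$ lies in $\U$, and its degree is $N(\theta)$ plus a constant independent of $\theta$. Its leading term is $q^*F^\theta\otimes A^\theta$. Here $F^\theta$ is the product of the $F_{j_a}$ with $\theta_a=0$. The element $A^\theta\in\U_\bullet^+\U^0$ is a product over the exceptional positions, with factor $\zeta$, $D_{j_a}^+$ or $D_{j_a}^-$ according to $\theta_a$. Let $\sum_cz^c\psi_c(x,y)$ be the part of $\psi$ of top degree in $x,y$. Since $A^\theta F=v^dFA^\theta$ when $d(\theta)=d$, passing to $\gr\U$ gives
\[
\sum_c\ \sum_{d(\theta)=d,\ N(\theta)=N_d}q^*\big(\psi_c(x,v^dy)\act F^\theta\big)\otimes\zeta^cA^\theta=0 .
\]

Split this identity according to the weight of the first tensor factor and the element $K_h$ occurring in the second. For each exceptional $j$, these data determine how many of its positions have $\theta_a=0$, $1$ and $-1$. So within one class, the $A^\theta$ are products of the same nonzero factors in different orders. As $\zeta$ has nonzero weight, different values of $c$ separate as well. Fix a class and a $c$ with $\psi_c\ne0$.

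By \cite[Proposition~1.7]{DK90}, the PBW basis of $\U_\bullet^+$ has a total order for which the associated graded algebra is a skew polynomial ring, with generators commuting up to powers of $q$. Permuting the factors of a product thus changes its leading PBW term only by a power of $q$. Taking the coefficient of the common leading monomial of the $\zeta^cA^\theta$, we obtain
\[
\psi_c(x,v^dy)\act\sum_\theta q^*F^\theta=0,
\]
where $\theta$ runs over the class. The sum is nonzero, and conjugation by $\K_i$ multiplies it by $v^{N_d}$. This contradicts Lemma~\ref{lem:indep}.
\end{proof}

\end{document}
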